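\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bB{\mathbb{B}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bfseries A short proof of the limit theorem for cones\\ generated by random points on half-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_n$ be the positive hull of $n$ independent uniform points on the $d$-dimensional half-sphere. Kabluchko, Marynych, Temesvari and Th\"ale proved that a rescaled section of $C_n$ converges in distribution to the convex hull of a Poisson process, and that the $f$-vector converges in distribution and with all moments. We derive all of this from one elementary lemma. If the points are listed by increasing height and the samples of different sizes are coupled in the classical way, then there is a single random integer $N$, with an exponential tail, such that every $C_n$ is generated by at most its first $N$ points. The theorem then follows from the law of large numbers and dominated convergence. The same lemma gives the limits of the Grassmann angles and conic intrinsic volumes, again with all moments.
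\end{abstract}

\tableofcontents

\section{Introduction}

Face numbers of random convex hulls have been a central subject of stochastic geometry since the work of R\'enyi and Sulanke~\cite{RS}; see~\cite[Chapter~8]{SW}. For $n$ uniform points in a convex body of dimension at least two, their expectations tend to infinity with $n$. B\'ar\'any, Hug, Reitzner and Schneider~\cite{BHRS} found that on a half-sphere the expected numbers of vertices and facets have finite limits instead. The explanation is the main theorem of Kabluchko, Marynych, Temesvari and Th\"ale~\cite[Theorems~2.1, 2.3 and~2.4]{KMTT}. It says that the cone $C_n$ spanned by the points has a section which, once rescaled, converges in distribution to a Poisson polytope, and that the $f$-vector converges together with all its moments. From this they deduced the asymptotics of the expected conic intrinsic volumes, which had been asked for in~\cite{BHRS}.

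The proof in~\cite{KMTT} has two separate parts. Convergence in distribution is obtained by the method of extreme-value theory, as in Davis, Mulrow and Resnick~\cite{DMR}. It uses regular variation, weak convergence of point processes in the vague topology, Skorokhod's representation theorem, and a continuity lemma for convex hulls of infinite configurations. The moments are then bounded by expanding the powers of the vertex number and integrating a tail estimate for the inradius, which rests on five further lemmas.

Kabluchko, Temesvari and Th\"ale~\cite[Proposition~4.1]{KTT} later gave a shorter proof of the first part. They introduce a Lebesgue measure on a space of polytopes, compute the densities of the random polytopes, and apply Scheff\'e's lemma. This gives convergence even in total variation, but it does not by itself control moments. The second part can be replaced by two further results: Devroye's inequality~\cite{Dev83} reduces the higher moments of the vertex number to the first, which is bounded by~\cite[Theorem~7.1]{BHRS}. Explicit formulae for the first moments were found in~\cite{Kab,KTZ}. Recently, Fodor, Gr\"unfelder and Kevei~\cite{FGK} proved that all moments of the rescaled missed spherical volume converge, again by adding a tail estimate to the known weak convergence.

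In the proof given here there is only one part. We write down the rescaled samples of all sizes, and the Poisson process, in terms of one sequence of directions and one sequence of exponential variables. We then show that there is a random index $N$, \emph{the same for all sample sizes}, beyond which no point affects the convex hull (Lemma~\ref{lem:key}). What remains is a list of $N$ points, each of which converges by the law of large numbers. Hence the polytopes converge, and their face numbers are dominated by $N^d$. We need no convergence theory for point processes, no densities on spaces of polytopes and no first-moment formula. The only probability estimate is the one line~\eqref{eq:tail}, in which $n$ does not occur. No result of~\cite{KMTT} is used.

Several ingredients are borrowed. The coupling is that of LePage, Woodroofe and Zinn~\cite{LWZ}, who used it for sums of heavy-tailed variables. For the role of the outermost points in convex hulls of samples with slowly varying tails, see Aldous, Fristedt, Griffin and Pruitt~\cite{AFGP}. Davydov, Nagaev and Philippe~\cite{DNP} simulate the Poisson polytope by generating its points from the outside in, and stop when a point falls into a centred ball inside the current hull. Finding such a ball with the help of finitely many spherical caps is a standard device; see, for example, \cite{FGK} and~\cite[Lemma~4.2]{Bod}. A different coupling, by thinning, is used in~\cite{GKT} for a related family of Poisson polytopes. The observation added here is that, by convexity of the quantile function, one stopping index serves the Poisson process and all finite samples at once.

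\medbreak

Section~\ref{sec:results} states the results and Section~\ref{sec:background} lists the textbook facts we use. The main theorem is proved in Section~\ref{sec:proof}, and conic intrinsic volumes are treated in Section~\ref{sec:conic}. An elementary lemma on points in general position is deferred to Section~\ref{sec:aux}. The exact formulae for functionals of Poisson polytopes in~\cite[Section~2.4]{KMTT} are a separate computation and are not considered.

\section{Main results}\label{sec:results}

\subsection{The random cone and the Poisson polytope}

Fix $d\geq1$. We write $\bB^d$ for the closed unit ball of $\R^d$ and $\omega_d=2\pi^{d/2}/\Gamma(d/2)$ for the surface area of its boundary $\bS^{d-1}$. Let $U_1,U_2,\ldots$ be independent and uniform on $\bS^d_+=\{(x_0,\ldots,x_d)\in\bS^d: x_0\geq0\}$, and put
$$
C_n:=\pos\{U_1,\ldots,U_n\},\qquad n\geq d+1.
$$
With $T_n(x_0,x_1,\ldots,x_d):=(nx_0,x_1,\ldots,x_d)$, the rescaled section of $C_n$ is
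$$
K_n:=\{x\in\R^d:(1,x)\in T_nC_n\}.
$$
Let $f_k$ denote the number of $k$-dimensional faces and ${\bf f}=(f_0,\ldots,f_{d-1})$. Almost surely, $K_n$ is a polytope and $T_nC_n$ is the cone over $\{1\}\times K_n$. So $K_n$ determines $C_n$, and
\begin{equation}\label{eq:faces}
f_k(C_n)=f_{k-1}(C_n\cap\bS^d_+)=f_{k-1}(K_n),\qquad k\in\{1,\ldots,d\}.
\end{equation}

Let $\Pi$ be a Poisson process on $\R^d\setminus\{0\}$ with intensity measure
$$
\mu(\dd x):=\frac{2}{\omega_{d+1}}\frac{\dd x}{\|x\|^{d+1}},
$$
and let $K:=\conv\Pi$. In~\cite{KMTT} this process is called $\Pi_{d,1}(2)$. For $k\in\{1,\ldots,d+1\}$ define
\begin{equation}\label{eq:W}
W_k:=\frac12\,\mu^{\otimes k}\big\{(x_1,\ldots,x_k):K\cap\aff\{x_1,\ldots,x_k\}=\varnothing\big\},\qquad B_{k,d}:=\E W_k.
\end{equation}
By Fubini's theorem the $B_{k,d}$ are the constants of~\cite{KMTT}. Note that $W_{d+1}=0$.

\subsection{Convergence of the cone and of its \texorpdfstring{$f$}{f}-vector}

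Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorems~2.1, 2.3 and~2.4]{KMTT}}]\label{thm:main}
Almost surely, $K$ is a polytope with the origin in its interior. As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $K_n\to K$ in distribution with respect to the Hausdorff metric $\dd_H$.
\item[(b)] ${\bf f}(C_n\cap\bS^d_+)\to{\bf f}(K)$ in distribution.
\item[(c)] $\E f_k^m(C_n)\to\E f_{k-1}^m(K)<\infty$ for all $k\in\{1,\ldots,d\}$ and $m\in\N$. For $m=1$ the limit equals $\frac{2}{k!}B_{k,d}$.
\end{itemize}
\end{theorem}

We obtain it from a pathwise statement.

\begin{theorem}\label{thm:pathwise}
Copies of $K$ and of all the $K_n$ can be defined on one probability space, together with a random integer $N$ satisfying $\E{\rm e}^{cN}<\infty$ for some $c=c(d)>0$, in such a way that almost surely
\begin{itemize}
\item[(a)] $K$ is a polytope with the origin in its interior, and $\dd_H(K_n,K)\to0$;
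\item[(b)] ${\bf f}(K_n)={\bf f}(K)$ for all sufficiently large $n$;
\item[(c)] $f_0(K_n)\leq N$ for all $n$.
\end{itemize}
\end{theorem}

The idea is to reveal the points generating $K_n$ in order of decreasing norm. Once their directions are well spread, their convex hull contains the centred ball whose radius is half the current norm. So once the norm has halved, no further point matters. In the coupling, the directions do not depend on $n$, and there is a sufficient condition for the halving that does not depend on $n$ either.

\subsection{Conic intrinsic volumes}

Let $C\subset\R^{d+1}$ be a polyhedral cone which is not a linear subspace, and let $L_j$ be a uniform random $j$-dimensional linear subspace of $\R^{d+1}$. The \textit{Grassmann angles} of $C$ are
$$
h_{k+1}(C):=\tfrac12\,\P(C\cap L_{d+1-k}\neq\{0\}),\qquad k\in\{0,\ldots,d\}.
$$
Thus $h_1=1/2$, and $h_{d+1}$ is the solid angle. We also put $h_0:=1/2$. The \textit{conic intrinsic volume} $v_k(C)$ is the probability that the point of $C$ nearest to a standard Gaussian vector lies in the relative interior of a $k$-dimensional face. The \textit{conic mean projection volume} $w_k(C)$ is the expected solid angle, within $L_k$, of the orthogonal projection of $C$ onto $L_k$.

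\begin{theorem}\label{thm:conic}
For $k\in\{0,\ldots,d\}$ and $\ell\in\{0,\ldots,d-1\}$ we have, as $n\to\infty$,
\begin{gather*}
n^{d+1-k}\big(\tfrac12-h_{k+1}(C_n)\big)\longrightarrow W_{d+1-k},\\
n^{d-\ell}\,v_\ell(C_n)\longrightarrow W_{d-\ell},\qquad
n^{d-\ell}\big(1-w_{\ell+1}(C_n)\big)\longrightarrow W_{d-\ell},
\end{gather*}
jointly in distribution and with all moments. In particular, the expectations tend to $B_{d+1-k,d}$, $B_{d-\ell,d}$ and $B_{d-\ell,d}$, respectively.
\end{theorem}

\begin{remark}
This contains Theorems~2.6, 2.8 and~2.11 of~\cite{KMTT}, and hence the answer to the question of~\cite{BHRS}. Higher moments of these functionals are not part of those theorems. For the solid angle, their convergence is due to~\cite{FGK}.
\end{remark}

\section{Background material from probability and convex geometry}\label{sec:background}

\subsection{Order statistics and Poisson processes}\label{subsec:prob}

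Throughout, $\Gamma_1<\Gamma_2<\ldots$ are the partial sums of a sequence of independent standard exponential variables. Independently of these, $\Theta_1,\Theta_2,\ldots$ are independent points with the uniform distribution $\sigma$ on $\bS^{d-1}$. We use three facts.
\begin{itemize}
\item[(F1)] The vector $(\Gamma_1/\Gamma_{n+1},\ldots,\Gamma_n/\Gamma_{n+1})$ is distributed as the increasing rearrangement of $n$ independent uniform variables on $(0,1)$; see~\cite[Chapter~V]{Dev86}.
\item[(F2)] For $a>0$, the pairs $(\Gamma_i/a,\Theta_i)$ form a Poisson process on $(0,\infty)\times\bS^{d-1}$ with intensity measure $a\,\dd t\,\sigma(\dd\theta)$; see~\cite[Chapters~5 and~7]{LP}.
\item[(F3)] The Mecke equation~\cite[Theorem~4.4]{LP}: for measurable $\psi\geq0$,
$$
\E\sum\psi(x_1,\ldots,x_k;\Pi)=\int\E\,\psi(x_1,\ldots,x_k;\Pi\cup\{x_1,\ldots,x_k\})\,\mu(\dd x_1)\cdots\mu(\dd x_k),
$$
where the sum runs over the ordered $k$-tuples of distinct points of $\Pi$.
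\end{itemize}
The last fact is needed only to identify the constant in Theorem~\ref{thm:main}(c).

\subsection{Relations between the conic functionals}

For a polyhedral cone in $\R^{d+1}$ that is not a subspace, the spherical Crofton and Gauss--Bonnet formulae give $h_k=v_k+v_{k+2}+\ldots$, and the projection formula gives $w_k=v_k+v_{k+1}+\ldots+v_{d+1}$; see~\cite[Section~6.5]{SW}. Consequently,
\begin{equation}\label{eq:crofton}
v_\ell=h_\ell-h_{\ell+2},\qquad w_{\ell+1}=h_{\ell+1}+h_{\ell+2},\qquad \ell\in\{0,\ldots,d-1\}.
\end{equation}
These relations are used only in the last step of Section~\ref{sec:conic}.

\section{Proofs: Convergence of the cone and of its \texorpdfstring{$f$}{f}-vector}\label{sec:proof}

\subsection{The coupling}

Put $a:=2\omega_d/\omega_{d+1}$. In spherical coordinates, a uniform point of $\bS^d_+$ is $U=(\sin\varphi,\Theta\cos\varphi)$, where $\Theta$ has law $\sigma$, and $\varphi$ is independent of $\Theta$ with density $a\cos^{d-1}\varphi$ on $(0,\pi/2)$. The ray through $T_nU$ contains the point $(1,\Theta/(nZ))$, where $Z:=\tan\varphi$ has density
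$$
g(z)=a\,(1+z^2)^{-(d+1)/2},\qquad z\geq0.
$$
Let $Q:[0,1)\to[0,\infty)$ be the inverse of the distribution function of $Z$. Since $g$ decreases, the increasing function $Q$ is convex. Moreover, $Q(0)=0$ and $Q'(0)=1/a$. Hence
\begin{equation}\label{eq:Q}
Q(v)\geq2Q(u)\quad\text{if }2u\leq v<1,\qquad\text{and}\qquad Q(u)\sim u/a\quad\text{as }u\downarrow0.
\end{equation}
Define
$$
X_{n,i}:=\frac{\Theta_i}{n\,Q(\Gamma_i/\Gamma_{n+1})}\quad(1\leq i\leq n),\qquad X_i:=\frac{a\,\Theta_i}{\Gamma_i}\quad(i\geq1).
$$
Sorting $n$ independent copies of $(Z,\Theta)$ by the first entry leaves the directions independent, uniform, and independent of the first entries. By (F1), therefore, $\conv\{X_{n,1},\ldots,X_{n,n}\}$ has the law of $K_n$. In the coordinates $x=\theta/t$ with $t>0$ and $\theta\in\bS^{d-1}$, the measure $\mu$ is $a\,\dd t\,\sigma(\dd\theta)$. By (F2), therefore, $\{X_1,X_2,\ldots\}$ has the law of $\Pi$. From now on we take
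$$
K_n=\conv\{X_{n,1},\ldots,X_{n,n}\},\qquad \Pi=\{X_1,X_2,\ldots\},\qquad K=\conv\Pi.
$$
The law of large numbers gives $\Gamma_{n+1}/n\to1$. So by~\eqref{eq:Q}, almost surely,
\begin{equation}\label{eq:points}
\lim_{n\to\infty}X_{n,i}=X_i\qquad\text{for every }i.
\end{equation}

\subsection{One index for all sample sizes}

\begin{lemma}\label{lem:key}
There is a random integer $N$, with $\E{\rm e}^{cN}<\infty$ for some $c=c(d)>0$, such that almost surely
\begin{align*}
K&=\conv\{X_1,\ldots,X_N\}\supset\|X_N\|\,\bB^d,\\
K_n&=\conv\{X_{n,1},\ldots,X_{n,N}\}\supset\|X_{n,N}\|\,\bB^d\qquad\text{for all }n\geq N.
\end{align*}
\end{lemma}

\begin{proof}
Cover $\bS^{d-1}$ by finitely many, say $b$, caps of the form $\{\theta\in\bS^{d-1}:\|\theta-\theta_0\|\leq1/2\}$ with $\theta_0\in\bS^{d-1}$. They all have the same $\sigma$-measure $p>0$. Call $m\in\N$ \textit{good} if
$$
\text{each of the $b$ caps contains one of }\Theta_1,\ldots,\Theta_m,\qquad\text{and}\qquad\Gamma_{3m}\geq2\Gamma_m.
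$$
The second condition fails only if $\Gamma_m$ exceeds the independent variable $\Gamma_{3m}-\Gamma_m$. The union bound and Markov's inequality thus give
\begin{equation}\label{eq:tail}
\P(m\text{ is not good})\leq b(1-p)^m+\E{\rm e}^{\Gamma_m/2}\,\E{\rm e}^{-(\Gamma_{3m}-\Gamma_m)/2}=b(1-p)^m+(8/9)^m.
\end{equation}
Let $M$ be the least good integer and $N:=3M$. By~\eqref{eq:tail}, $N$ has an exponential tail.

Let $(Y_i)$ be the sequence $(X_i)_{i\geq1}$, or one of the sequences $(X_{n,i})_{i\leq n}$ with $n\geq N$. Then $Y_i=r_i\Theta_i$ with $r_1>r_2>\ldots>0$. Since $\Gamma_N\geq2\Gamma_M$, we have $r_N\leq r_M/2$; for the finite sequences this is the first part of~\eqref{eq:Q}. Every unit vector $u$ shares a cap with some $\Theta_i$, $i\leq M$. For this $i$ we have $\|u-\Theta_i\|\leq1$, that is, $\langle u,\Theta_i\rangle\geq1/2$, and so
$$
\langle u,Y_i\rangle\geq r_i/2\geq r_M/2\geq r_N.
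$$
Thus the support function of $\conv\{Y_1,\ldots,Y_N\}$ is at least $r_N$ in every direction. This polytope therefore contains $r_N\bB^d$, and with it every $Y_i$ with $i>N$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pathwise} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:pathwise}]
By Lemma~\ref{lem:key}, $K$ is a polytope with the origin in its interior, and for $n\geq N$,
$$
\dd_H(K_n,K)\leq\max_{i\leq N}\|X_{n,i}-X_i\|.
$$
The right-hand side tends to $0$ by~\eqref{eq:points}, which proves (a). Any finitely many of the $X_i$ have a joint density, so the $X_i$ are almost surely in general position. Small perturbations of $X_1,\ldots,X_N$ then leave the $f$-vector of their convex hull unchanged (Lemma~\ref{lem:general}(b)), which proves (b). Finally, (c) follows from Lemma~\ref{lem:key} if $n\geq N$, and from $f_0(K_n)\leq n$ if $n<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
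In view of~\eqref{eq:faces}, parts (a) and (b) follow at once from Theorem~\ref{thm:pathwise}. A $(k-1)$-face is determined by $k$ affinely independent vertices, so $f_{k-1}^m(K_n)\leq N^{km}$ for all $n$. Dominated convergence gives $\E f_{k-1}^m(K_n)\to\E f_{k-1}^m(K)<\infty$.

The constant is identified as in~\cite{KMTT}. By general position, $k!\,f_{k-1}(K)$ counts the ordered $k$-tuples of distinct points of $\Pi$ whose convex hull is a face of $K$. Fix affinely independent $x_1,\ldots,x_k\in\R^d$. Almost surely, Lemma~\ref{lem:general}(a) applies to $x_1,\ldots,x_k,X_1,\ldots,X_N$. It shows that $\conv\{x_1,\ldots,x_k\}$ is a face of $\conv(\Pi\cup\{x_1,\ldots,x_k\})$ exactly when $\aff\{x_1,\ldots,x_k\}$ misses $K$. So (F3) yields $k!\,\E f_{k-1}(K)=2B_{k,d}$.
\end{proof}

\section{Proofs: Conic intrinsic volumes}\label{sec:conic}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
We keep the coupling, with $C_n$ the cone determined by $K_n$, and prove convergence almost surely and in $L^q$ for every $q\in\N$. Put
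$$
W_{n,j}:=n^j\big(\tfrac12-h_{d+2-j}(C_n)\big),\qquad j\in\{1,\ldots,d+2\}.
$$
Then $W_{n,d+1}=W_{n,d+2}=0$. In Steps 1--3 we fix $j\leq d$ and show that $W_{n,j}\to W_j$.

\medskip\noindent
\textsc{Step 1.} As in~\cite{KMTT}, we generate $L_j$ as the span of $j$ further independent uniform points of $\bS^d_+$. Then $T_nL_j$ is spanned by $(1,V_1),\ldots,(1,V_j)$, where the $V_i$ are independent copies of $\Theta/(nZ)$. Since $T_nC_n$ is the cone over $\{1\}\times K_n$,
\begin{equation}\label{eq:angle}
\tfrac12-h_{d+2-j}(C_n)=\tfrac12\,\P\big(K_n\cap\aff\{V_1,\ldots,V_j\}=\varnothing\,\big|\,K_n\big).
\end{equation}
Let $\mu_n$ be $n$ times the law of $V_1$. For $P\subset\R^d$, let $A(P)$ be the set of $j$-tuples whose affine hull misses $P$. Then
$$
W_{n,j}=\tfrac12\,\mu_n^{\otimes j}(A(K_n)),\qquad W_j=\tfrac12\,\mu^{\otimes j}(A(K)).
$$
In the coordinates $x=\theta/t$ we have $\mu_n=g(t/n)\,\dd t\,\sigma(\dd\theta)$. So the density of $\mu_n$ increases to that of $\mu$.

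\medskip\noindent
\textsc{Step 2.} Fix $s>1$. For large $n$, each $X_{n,i}$ with $i\leq N$ equals $X_i$ times a factor in $[1/s,s]$. Both $K_n$ and $K$ contain the origin, so Lemma~\ref{lem:key} gives $s^{-1}K\subset K_n\subset sK$. Hence
$$
\tfrac12\,\mu_n^{\otimes j}(A(sK))\leq W_{n,j}\leq\tfrac12\,\mu^{\otimes j}(A(s^{-1}K)).
$$
Dilating a set by $s$ divides its $\mu$-measure by $s$. So the right-hand side equals $s^jW_j$, and the left-hand side tends to $s^{-j}W_j$ by monotone convergence. Letting $s\downarrow1$ shows that $W_{n,j}\to W_j$ almost surely.

\medskip\noindent
\textsc{Step 3.} For every $n$,
$$
2W_{n,j}\leq\mu_n(\R^d\setminus K_n)^j\leq(n\Gamma_N/\Gamma_{n+1})^j.
$$
The second inequality is clear for $n<N$, as $\mu_n$ has total mass $n$. For $n\geq N$ it holds because $K_n$ contains the ball $\|X_{n,N}\|\bB^d$, whose complement has $\mu_n$-measure $n\Gamma_N/\Gamma_{n+1}$ by the definition of $Q$. Now, for every $q\in\N$,
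$$
\E(n/\Gamma_{n+1})^q=\frac{n^q(n-q)!}{n!}\longrightarrow1,\qquad
\E\Gamma_N^q\leq\sum_{i\geq1}\big(\E\Gamma_i^{2q}\;\P(N=i)\big)^{1/2}<\infty,
$$
since $\E\Gamma_i^{2q}\leq(i+2q)^{2q}$ and $N$ has an exponential tail. By the Cauchy--Schwarz inequality, $\limsup_n\E W_{n,j}^q<\infty$ for every $q$. Together with Step 2, this gives $W_{n,j}\to W_j$ in every $L^q$.

\medskip\noindent
\textsc{Step 4.} With $j=d-\ell$, the relations~\eqref{eq:crofton} read
$$
n^jv_\ell(C_n)=W_{n,j}-n^{-2}W_{n,j+2},\qquad n^j\big(1-w_{\ell+1}(C_n)\big)=W_{n,j}+n^{-1}W_{n,j+1}.
$$
Both expressions tend to $W_j$ almost surely and in every $L^q$.
\end{proof}

\begin{remark}
We did not need the Efron-type identity~\cite[Theorem~2.7]{KMTT},
$$
\E f_j(C_{n+j})=2\binom{n+j}{j}\Big(\frac12-\E h_{d+2-j}(C_n)\Big),\qquad j\in\{1,\ldots,d\}.
$$
Its original proof is already short. By Lemma~\ref{lem:general}(a), twice the expectation of~\eqref{eq:angle} is the probability that $j$ specified points out of $n+j$ span a face, and one sums over the choices of these points.
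\end{remark}

\section{An auxiliary lemma}\label{sec:aux}

Points of $\R^d$ are in \textit{general position} if any $d+1$ of them are affinely independent. The following facts are well known, and we include the proof for completeness.

\begin{lemma}\label{lem:general}
Let $y_1,\ldots,y_n\in\R^d$, $n\geq d+1$, be in general position, and let $P$ be their convex hull. Then all proper faces of $P$ are simplices, and the following hold.
\begin{itemize}
\item[(a)] For $k\in\{1,\ldots,d\}$, the simplex $\conv\{y_1,\ldots,y_k\}$ is a face of $P$ if and only if $\aff\{y_1,\ldots,y_k\}$ and $\conv\{y_{k+1},\ldots,y_n\}$ are disjoint.
\item[(b)] The $f$-vector of $P$ is unchanged by sufficiently small perturbations of $y_1,\ldots,y_n$.
\end{itemize}
\end{lemma}

\begin{proof}
A supporting hyperplane contains at most $d$ of the points, and it meets $P$ in the simplex having these points as vertices. So $\conv\{y_1,\ldots,y_k\}$ is a face if and only if some hyperplane contains $y_1,\ldots,y_k$ and has the other points strictly on one side. In that case the two sets in (a) are disjoint. Conversely, if they are disjoint, a linear functional separates them strictly. Being bounded from one side on the affine subspace, it is constant there, and its level set is the required hyperplane.

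For (b), the determinants $\det((1,y_{i_0}),\ldots,(1,y_{i_d}))$ with distinct indices are non-zero, so small perturbations preserve their signs. These signs determine which sets of $d$ points have all other points on one side of their affine hull, that is, which of them span facets. The vertex sets of the proper faces are the non-empty subsets of these sets.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AFGP} D.~J. Aldous, B.~Fristedt, P.~S. Griffin and W.~E. Pruitt. The number of extreme points in the convex hull of a random sample. \textit{J. Appl. Probab.} 28 (1991), 287--304.

\bibitem{BHRS} I.~B\'ar\'any, D.~Hug, M.~Reitzner and R.~Schneider. Random points in halfspheres. \textit{Random Structures Algorithms} 50 (2017), 3--22.

\bibitem{Bod} O.~Bodini. The active ranking algorithm of Jamieson and Nowak: exact constant, Poisson zero cells, and the refutation of the $O(d\log n)$ bound. arXiv:2612.05600, 2026.

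\bibitem{DMR} R.~Davis, E.~Mulrow and S.~Resnick. The convex hull of a random sample in $\R^2$. \textit{Comm. Statist. Stochastic Models} 3 (1987), 1--27.

\bibitem{DNP} Yu.~Davydov, A.~V. Nagaev and A.~Philippe. On peeling procedure applied to a Poisson point process. arXiv:0811.2741, 2008.

\bibitem{Dev83} L.~Devroye. Moment inequalities for random variables in computational geometry. \textit{Computing} 30 (1983), 111--119.

\bibitem{Dev86} L.~Devroye. \textit{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{FGK} F.~Fodor, B.~Gr\"unfelder and P.~Kevei. Higher moments of intrinsic volumes of random beta-prime polytopes. arXiv:2603.22224, 2026.

\bibitem{GKT} T.~Godland, Z.~Kabluchko and C.~Th\"ale. Beta-star polytopes and hyperbolic stochastic geometry. arXiv:2109.01035, 2021.

\bibitem{Kab} Z.~Kabluchko. Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. \textit{Mathematika} 66 (2020), 1028--1053.

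\bibitem{KMTT} Z.~Kabluchko, A.~Marynych, D.~Temesvari and C.~Th\"ale. Cones generated by random points on half-spheres and convex hulls of Poisson point processes. \textit{Probab. Theory Related Fields} 175 (2019), 1021--1061. arXiv:1801.08008.

\bibitem{KTT} Z.~Kabluchko, D.~Temesvari and C.~Th\"ale. A new approach to weak convergence of random cones and polytopes. \textit{Canad. J. Math.} 73 (2021), 1627--1647. arXiv:2003.04001.

\bibitem{KTZ} Z.~Kabluchko, C.~Th\"ale and D.~Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \textit{Adv. Math.} 374 (2020), 107333. arXiv:1805.01338.

\bibitem{LP} G.~Last and M.~Penrose. \textit{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LWZ} R.~LePage, M.~Woodroofe and J.~Zinn. Convergence to a stable distribution via order statistics. \textit{Ann. Probab.} 9 (1981), 624--632.

\bibitem{RS} A.~R\'enyi and R.~Sulanke. \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 2 (1963), 75--84.

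\bibitem{SW} R.~Schneider and W.~Weil. \textit{Stochastic and Integral Geometry}. Springer, 2008.

\end{thebibliography}

\end{document}
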